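\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\per}{per}

\title{Essential tangles and periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every essential surface in a pseudo-Anosov mapping torus, other than a fiber or semi-fiber, contains a framed curve coming from a closed orbit of the suspension flow. It follows that periodic orbits of right-handed flows on $S^3$, and closures of positive braids with a half twist, have no essential tangle decomposition with any number of strings. This includes all Lorenz knots. For a hyperbolic $L$-space knot, an essential $n$-string decomposition forces an unknotted closed orbit of period at most $n$.
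\end{abstract}

\section{Introduction}

A knot in $S^3$ is an \emph{$L$-space knot} if some non-trivial surgery on it has Heegaard Floer homology of the smallest possible rank. Such knots are fibered, and it is expected that their exteriors contain few essential surfaces of low genus. A sphere $S$ transverse to a link is an \emph{essential tangle sphere} if it meets the link exterior in an incompressible surface which is not boundary parallel. A knot is \emph{$n$-string prime} if it has no such sphere meeting it in $2n$ points.

After classifying the pretzel knots with $L$-space surgeries, Lidman and Moore \cite{LM} conjectured that $L$-space knots are $2$-string prime. Baker and Moore \cite[Conjecture 19]{BM} extended the conjecture to all $n$. The case $n=1$ is due to Krcatovich \cite{Krc}, and the case $n=2$ to Lidman, Moore and Zibrowius \cite{LMZ}. The conjecture holds for tunnel number one knots by Gordon and Reid \cite{GR}, and it reduces to hyperbolic knots by Baker and Motegi \cite{BMo}. The proof for $n=2$ depends on a classification of the Floer invariants of four-ended tangles, which has no known analogue for larger $n$.

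Our aim is to give an obstruction to essential tangle spheres which treats all $n$ at once. It comes from the dynamics of the monodromy. Following Ghys \cite{Ghys}, a smooth non-singular flow on $S^3$ is \emph{right-handed} if any two of its invariant probability measures link positively. We write $\Delta$ for the positive half twist in the braid group.

\begin{theorem}\label{thm:main}
A knot $K$ is $n$-string prime for every $n\geq1$ in each of the following cases:
\begin{enumerate}
\item $K$ is a periodic orbit of a right-handed flow on $S^3$;
\item $K$ is the closure of a braid $\Delta\beta$, where $\beta$ is a positive braid.
\end{enumerate}
\end{theorem}

Ghys proved that periodic orbits of right-handed flows are fibered, and part (1) is a further restriction on their knot types. It applies, for instance, to the Reeb flows shown to be right-handed by Florio and Hryniewicz \cite{FH}. Part (2) covers the twist positive knots of Krishna and Morton \cite{KM}, such as the asymmetric $L$-space knots of Himeno and Teragaito \cite{HT}, which are beyond the reach of \cite{GR}. The half twist cannot be dropped: the closure of $\sigma_1^3\sigma_2^3$ is composite.

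Theorem~\ref{thm:main} rests on a general statement about surface bundles. Each closed orbit of a pseudo-Anosov suspension flow, and each boundary torus, determines a framed curve traced out by its stable prongs. We call these \emph{prong curves}; see Section~\ref{subsec:flows}.

\begin{theorem}\label{thm:surfaces}
Let $X$ be the mapping torus of a pseudo-Anosov homeomorphism of a compact oriented surface. Let $P\subset X$ be a connected, orientable, essential surface which is neither a fiber nor a semi-fiber of any fibration. Then $P$ contains a simple closed curve which, with the framing given by $P$, is isotopic in $X$ to a prong curve.
\end{theorem}

A curve on a sphere in $S^3$ is unknotted and has framing zero. On the other hand, positive linking forces all prong curves to have positive framing. This conflict proves Theorem~\ref{thm:main}. We record two consequences.

\begin{corollary}\label{cor:lorenz}
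The following knots are $n$-string prime for every $n$, and every thin position of one of them is a bridge position:
\begin{enumerate}
\item all Lorenz knots;
\item the closures of $\beta\Delta^{2m}$ for all large $|m|$, where $\beta$ is any braid whose closure is a knot.
\end{enumerate}
\end{corollary}

\begin{proof}
Non-trivial Lorenz knots are closures of positive braids with a full twist \cite{BW}. For large $|m|$, either $\beta\Delta^{2m}$ or its mirror has the form in Theorem~\ref{thm:main}(2). A knot with a thin position that is not a bridge position has an essential tangle sphere, by Thompson \cite{Tho}.
\end{proof}

\begin{corollary}\label{cor:lspace}
Let $K$ be a hyperbolic $L$-space knot which is not $n$-string prime. Then the suspension flow of its pseudo-Anosov monodromy has an unknotted closed orbit whose prongs give the Seifert framing. The period $d$ of this orbit satisfies $2\leq d\leq n$.
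\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sphere} below, Theorem~\ref{thm:surfaces} applies to the tangle sphere $S$. It gives a curve $\delta\subset S$ isotopic to a prong curve of framing zero. Write this prong curve as $a\mu+b\lambda$ on the boundary of a neighborhood of $K$ or of a closed orbit $\gamma$. Then $ab=0$.

The prong curve of $K$ is not the longitude, because it has positive period. After mirroring, $K$ supports the tight contact structure \cite{Hed}, so its fractional Dehn twist coefficient is non-zero \cite{HKM}. Thus the prong curve of $K$ is not the meridian either. Hence $\delta$ belongs to an orbit $\gamma$. In that case $b\neq0$, so $a=0$ and $\gamma$ is isotopic to the unknot $\delta$.

The period of $\gamma$ is $|\lk(\delta,K)|$. It is at most $n$, because a disk in $S$ meets $K$ at most $n$ times with each sign. It is not $1$, because the monodromy of a hyperbolic $L$-space knot has no interior fixed points \cite{Ni,GS}.
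\end{proof}

\begin{remark}
For $n=1$, Corollary~\ref{cor:lorenz}(1) is Williams' theorem that Lorenz knots are prime \cite{Wil}. Cromwell \cite{Cro} determined which positive braids have prime closure. The closest precedents for Theorem~\ref{thm:surfaces} are the theorems of Cooper, Long and Reid \cite{CLR} and Fenley \cite{Fen}, which concern surfaces transverse to the flow. A tangle sphere separates, so it is never of that kind. The idea of intersecting a surface with an essential lamination is due to Gabai and Oertel \cite{GO}. The differential equation in Section~\ref{sec:braids} is the familiar link between positive braids and twist maps; see Ghrist, van den Berg and Vandervorst \cite{GVV}.
\end{remark}

We do not prove the Baker--Moore conjecture in full. What remains is to exclude the orbit in Corollary~\ref{cor:lspace} for an arbitrary $L$-space knot. By Theorem~\ref{thm:main} and \cite{BMo}, the following statement would suffice.

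\begin{conjecture}
Every hyperbolic $L$-space knot is, up to mirroring, a periodic orbit of a right-handed flow.
\end{conjecture}

\section{Background}

All three-manifolds are oriented. A properly embedded surface is \emph{essential} if it is incompressible and not boundary parallel. A connected two-sided surface is a fiber or a semi-fiber exactly when cutting along it leaves an $I$-bundle. For a framed knot $\delta\subset S^3$, the integer $\fr(\delta)$ is its linking number with its push-off.

\subsection{Pseudo-Anosov flows}\label{subsec:flows}
Let $f$ be a pseudo-Anosov homeomorphism of a compact oriented surface $\Sigma$, whose boundary circles are regarded as blown-up punctures. Let $X$ be its mapping torus. The \emph{period} $\per(\gamma)$ of a loop is the degree of its projection to the circle. A closed orbit of the suspension flow is \emph{regular} if it lies in the interior of $X$ and is non-singular.

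If $\Gamma$ is a finite union of interior closed orbits, let $X_\Gamma$ be the manifold obtained by blowing up $\Gamma$. It is again a pseudo-Anosov mapping torus, and we identify it with the complement of an open neighborhood of $\Gamma$. Each torus of $\partial X_\Gamma$ contains closed orbits, all parallel to one another.

\begin{definition}
A \emph{prong curve} is a closed orbit in $\partial X_\Gamma$, for some $\Gamma$ (possibly empty), framed by the torus containing it.
\end{definition}

Prong curves have positive period. When $X\subset S^3$, a prong curve $a\mu+b\lambda$ on the boundary of a neighborhood of a knot has framing $ab$.

\begin{lemma}\label{lem:approx}
Let $\delta$ be a closed orbit in $\partial X_\Gamma$. There is a class $\eta\in H_1(X_\Gamma)$ such that, for all large $k$, some regular closed orbit $\gamma_k\subset X_\Gamma$ has $[\gamma_k]=k[\delta]+\eta$.
\end{lemma}

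\begin{proof}
Take a Markov partition with the singularities and punctures at corners of rectangles. The homology class of a closed orbit is an additive function of the corresponding loop in the transition graph \cite{Fried}. The itinerary of a corner adjacent to $\delta$ is a loop $\omega$ of class $[\delta]$. The graph is strongly connected and is not a single cycle. So there is a loop $\omega'$ with the same base point which is not a power of $\omega$.

For large $k$ the loops $\omega^k\omega'$ are primitive and distinct. Only finitely many closed orbits meet the sides of the rectangles, and each has finitely many itineraries. Hence for large $k$ the loop $\omega^k\omega'$ codes a regular orbit, traversed once.
\end{proof}

\subsection{The stable lamination}
Let $\kappa>1$ be the stretch factor of $f$. Let $\Lambda\subset\operatorname{int}X$ be the suspension of the stable geodesic lamination. The universal cover is $\widetilde X=\widetilde\Sigma\times\R$, and we call the second coordinate $t$ the \emph{height}. Each leaf of $\widetilde\Lambda$ is the product of a geodesic with $\R$. We use the following standard properties; see \cite{CB,GO}.

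\begin{fact}\label{fact:lam}\leavevmode
\begin{enumerate}
\item The leaves of $\Lambda$ are $\pi_1$-injective planes, annuli and M\"obius bands. A homotopically non-trivial two-sided simple closed curve in a leaf, framed by the leaf, is isotopic to a prong curve.
\item Each complementary region of $\Lambda$ has abelian fundamental group. Any two boundary leaves of a complementary region of $\widetilde\Lambda$ are both preserved by some deck transformation that shifts the height.
\item $\Lambda$ is carried by a branched surface neighborhood fibered by intervals, called \emph{ties}, which lie in the fibers of $X$. The lamination is nowhere dense in each tie. A lifted tie meets each leaf of $\widetilde\Lambda$ at most once.
\item The transverse measure of the set of leaves separating two given leaves of $\widetilde\Lambda$, computed at height $t$, equals $\kappa^tm$ for a constant $m$. If two leaves cross a common tie and $m=0$, then they bound a common complementary region.
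\item The leaves of $\widetilde\Lambda$, with their path metrics, are uniformly quasi-isometric to the hyperbolic plane $(\R^2,\kappa^{-2t}dx^2+dt^2)$, by maps preserving the height.
\end{enumerate}
\end{fact}

In (5), the coordinate $x$ is the transverse measure of the unstable lamination. All metrics are lifted from the compact manifold $X$. We need two more results.

\begin{fact}\label{fact:undistorted}
If $P\subset X$ is a connected two-sided essential surface which is not a fiber or semi-fiber, then $\pi_1(P)$ is undistorted in $\pi_1(X)$.
\end{fact}

Indeed, $\pi_1(P)$ is geometrically finite by the work of Thurston, Bonahon \cite{Bon} and Canary \cite{Can}, and geometrically finite subgroups are undistorted \cite{Hru}.

\begin{fact}\label{fact:track}
Let $\M$ be a lamination without closed leaves in a compact surface of negative Euler characteristic. Suppose that $\M$ has an invariant transverse measure of full support. Suppose also that it is fully carried by a train track with no complementary disk having fewer than two cusps. Then the leaves of $\M$ lift to uniform quasi-geodesics.
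\end{fact}

This holds because, after collapsing parallel leaves, $\M$ is isotopic to a measured geodesic lamination \cite{Hat,Lev}.

\subsection{Persistence of periodic orbits}
Now let $f$ be any surface homeomorphism in Nielsen--Thurston canonical form. The pseudo-Anosov and finite order components of $f$ suspend to the hyperbolic and Seifert fibered pieces of the JSJ decomposition of the mapping torus. We use the following theorem of Asimov and Franks \cite{AF}, Hall \cite{Hall} and Boyland \cite{Boy}.

\begin{theorem}\label{thm:persist}
Let $o$ be a periodic orbit of $f$ whose suspension is a regular orbit in a hyperbolic piece, or a singular fiber in a Seifert piece. Let $g$ be isotopic to $f$. Then, after conjugating $g$ by a homeomorphism isotopic to the identity, $o$ is an orbit of $g$, and $g$ is isotopic to $f$ relative to $o$. The same holds for surfaces with punctures.
\end{theorem}

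We also use ordinary Nielsen theory. If $f^m$ is the identity on a finite order component of negative Euler characteristic, then the fixed point class containing that component has non-zero index \cite{JG}. It therefore persists under isotopy.

\subsection{Right-handed flows}
Let $K$ be a periodic orbit of a right-handed flow. Blowing up $K$ gives a flow on the exterior $X$ of $K$. By Ghys \cite{Ghys} (see also \cite{FH}), this flow is transverse to a fibration of $X$ by Seifert surfaces.

The linking form on invariant probability measures is continuous and positive, so by compactness it has a positive lower bound. Since the return time to a fiber is bounded below, there is $\epsilon>0$ such that
\begin{equation}\label{eqn:link}
\lk(\gamma,\gamma')\geq\epsilon\,\per(\gamma)\per(\gamma')
\end{equation}
for all distinct interior closed orbits $\gamma,\gamma'$. The self-linking of the measure on a closed orbit is a positive multiple of its rotation number in the Seifert framing, so that rotation number is positive as well.

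\section{Essential surfaces}

In this section we prove Theorem~\ref{thm:surfaces}. Since $X$ is hyperbolic, $\chi(P)<0$. Isotope $P$ to be transverse to the branched surface of Fact~\ref{fact:lam}(3) and to meet its neighborhood in a union of ties. Then $P\cap\Lambda$ is a compact lamination in the interior of $P$. Call a leaf of $P\cap\Lambda$ \emph{trivial} if it is a circle bounding a disk in $P$.

\begin{lemma}\label{lem:nontrivial}
The non-trivial leaves form a non-empty closed sublamination of $P\cap\Lambda$.
\end{lemma}

\begin{proof}
A trivial leaf is null-homotopic in $X$, hence in its leaf of $\Lambda$. It therefore has no holonomy, and all nearby leaves are trivial too. So the non-trivial leaves form a closed set.

Suppose that every leaf is trivial. By compactness, $P\cap\Lambda$ lies in the interior of finitely many disjoint disks in $P$. The complement of these disks is connected, carries $\pi_1(P)$, and misses $\Lambda$. Since $\pi_1(P)$ injects into $\pi_1(X)$, it is abelian by Fact~\ref{fact:lam}(2). This contradicts $\chi(P)<0$.
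\end{proof}

Let $\M$ be a minimal sublamination of the one in Lemma~\ref{lem:nontrivial}. The main step is the following.

\begin{lemma}\label{lem:closed}
$\M$ is a closed curve.
\end{lemma}

\begin{proof}
Suppose not. Then $\M$ has no closed leaves, and every ray in $\M$ is dense in $\M$. Choose a subarc $I\subset P$ of a tie such that $I\cap\M$ is a Cantor set which contains the ends of $I$ and is open in the intersection of $\M$ with the tie. We call the components of $I\smallsetminus\M$ \emph{gaps}.

Cutting $\M$ along $I$ leaves a compact family of arcs, which fall into finitely many bands of parallel arcs. The union of $I$ with these bands is a neighborhood of a train track with one switch, and this track fully carries $\M$. Its cusps are the finitely many gaps which separate two bands on one side of $I$.

\begin{claim}\label{claim:qg}
Each leaf of $\M$ lifts to a quasi-geodesic in a leaf of $\widetilde\Lambda$, with uniform constants.
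\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:qg}]
A complementary disk of the track with no cusp would be bounded by a closed leaf of $\M$. One with a single cusp would be bounded by a gap together with a leaf segment joining the ends of that gap. This loop would lift to $\widetilde X$, and a leaf of $\widetilde\Lambda$ would then meet a lift of $I$ twice, contrary to Fact~\ref{fact:lam}(3).

A compact one-dimensional lamination has an invariant transverse measure, obtained by averaging along a ray. By minimality this measure has full support. So Fact~\ref{fact:track} applies, and the leaves of $\M$ lift to uniform quasi-geodesics in $\widetilde P$. By Fact~\ref{fact:undistorted} they are uniform quasi-geodesics in $\widetilde X$. Distance within a leaf of $\widetilde\Lambda$ is at least the distance in $\widetilde X$, so they are also uniform quasi-geodesics in their leaves.
\end{proof}

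\begin{claim}\label{claim:up}
Each leaf of $\M$ has an end along which the height of a lift tends to $+\infty$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:up}]
Fix a lifted ray of $\M$, parametrized by arc length $s$. By Claim~\ref{claim:qg} and Fact~\ref{fact:lam}(5), it stays a bounded distance from a geodesic ray in the hyperbolic plane. Along a geodesic ray, the derivative of the height tends to $1$ or to $-1$. Hence there is $T>0$ such that, for all large $s$, the difference $t(s+T)-t(s)$ has constant sign and absolute value at least $1$.

Every leaf of $\M$ is a limit of longer and longer segments lying far out on this ray. Differences of height are invariant under deck transformations and pass to the limit. So every leaf has an orientation in which the height increases by at least $1$ along each segment of length $T$.
\end{proof}

Take a leaf through an end of a gap, and follow it in the direction given by Claim~\ref{claim:up}. This leaf is isolated in $\M$ on one side. It crosses $I$ at infinitely many distinct points, and all but at most two of them are ends of gaps $J_1,J_2,\dots$ on that side. A given gap occurs at most twice in this list.

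In particular, for large $k$ the gap $J_k$ is not a cusp. It then lies inside a single band, which carries it to $J_{k+1}$. Discarding finitely many terms, we obtain a strip in $P$ between two rays of $\M$ which crosses $I$ in the gaps $J_k$. Distinct gaps are disjoint, so the length of $J_k$ tends to zero.

Lift this strip to $\widetilde X$. Its two sides $\ell_1,\ell_2$ lie in leaves $L_1,L_2$ of $\widetilde\Lambda$, which are distinct by Fact~\ref{fact:lam}(3). The lift of $J_k$ joins $L_1$ to $L_2$ at a height $t_k$, and $t_k\to+\infty$. In the notation of Fact~\ref{fact:lam}(4), the quantity $\kappa^{t_k}m$ is bounded by the transverse measure of $I$. Therefore $m=0$, and $L_1,L_2$ bound a common complementary region. By Fact~\ref{fact:lam}(2), some deck transformation $h$ preserves both leaves and raises the height.

The ray $\ell_1$ and a forward $h$-orbit in $L_1$ are both quasi-geodesics along which the height tends to $+\infty$. In the model of Fact~\ref{fact:lam}(5), they therefore converge to the same point at infinity. So $\ell_1$ lies in a closed bounded neighborhood $W\subset L_1$ of the full $h$-orbit.

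Now $W/\langle h\rangle$ is compact, while $L_2$ is closed, $h$-invariant and disjoint from $W$. Hence $W$ lies a positive distance from $L_2$. This contradicts the fact that the length of $J_k$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By Lemmas~\ref{lem:nontrivial} and~\ref{lem:closed}, $P$ meets a leaf $L$ of $\Lambda$ transversely in a simple closed curve $\delta$ which is non-trivial in $\pi_1(P)$. Then $\delta$ is non-trivial in $\pi_1(X)$, and so in $\pi_1(L)$. Since $P$ is two-sided and transverse to $L$, the curve $\delta$ is two-sided in $L$, and the framings given by $P$ and $L$ agree. Now apply Fact~\ref{fact:lam}(1).
\end{proof}

The hypothesis on fibers is automatic for tangle spheres.

\begin{lemma}\label{lem:sphere}
Let $S$ be an essential tangle sphere for a link with exterior $X$. Then $P=S\cap X$ is neither a fiber nor a semi-fiber.
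\end{lemma}

\begin{proof}
The surface $P$ separates, so it is not a fiber. If it were a semi-fiber, each side would be a twisted $I$-bundle over a non-orientable surface with meridional boundary. Capping off that surface with meridian disks would embed a closed non-orientable surface in $S^3$.
\end{proof}

\section{Right-handed flows}

We first show that inequality \eqref{eqn:link} controls the framings of prong curves.

\begin{lemma}\label{lem:positive}
Let $X\subset S^3$ be a fibered link exterior. Suppose that the monodromy has a representative $g$ whose suspension flow satisfies \eqref{eqn:link}. Then every prong curve of every hyperbolic piece of $X$ has positive framing.
\end{lemma}

\begin{proof}
Let $f$ be the canonical form of $g$, and let $Y$ be a hyperbolic piece. Let $\gamma,\gamma'\subset Y$ be distinct regular orbits of the suspension of $f$. Apply Theorem~\ref{thm:persist} to $\gamma$, and then apply it to $\gamma'$ on the surface punctured along $\gamma$. This gives two orbits of the suspension of $g$ which form a link isotopic to $\gamma\cup\gamma'$ and have the same periods. So \eqref{eqn:link} holds for $\gamma$ and $\gamma'$.

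Let $\delta\subset\partial Y_\Gamma$ be a prong curve, and put $p=\per(\delta)>0$. Push $\delta$ slightly out of $Y_\Gamma$ to a curve $\delta^+$. Linking with $\delta^+$ is a homomorphism on $H_1(Y_\Gamma)$ which takes the value $\fr(\delta)$ on $[\delta]$. Lemma~\ref{lem:approx} therefore provides regular orbits $\gamma_j$ with
\begin{equation}\label{eqn:first}
\lk(\gamma_j,\delta)=j\fr(\delta)+O(1),\qquad \per(\gamma_j)=jp+O(1).
\end{equation}
Fix a large $j$, and apply Lemma~\ref{lem:approx} again, this time in $Y_{\Gamma\cup\gamma_j}$. We obtain regular orbits $\gamma'_k$ with
\[
\lk(\gamma'_k,\gamma_j)=k\lk(\delta,\gamma_j)+O(1),\qquad \per(\gamma'_k)=kp+O(1),
\]
where the error terms may depend on $j$ but not on $k$. Apply \eqref{eqn:link} to the pair $\gamma'_k,\gamma_j$, divide by $k$, and let $k\to\infty$. This gives
\[
\lk(\delta,\gamma_j)\geq\epsilon p\,\per(\gamma_j).
\]
Now divide by $j$ and let $j\to\infty$. By \eqref{eqn:first}, we get $\fr(\delta)\geq\epsilon p^2>0$.
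\end{proof}

Next we deal with the one kind of Seifert piece whose fibers can lie on a sphere. Recall that a Seifert piece in the JSJ decomposition of a knot exterior is a torus knot exterior, a cable space, or a composing space \cite{JS}. In the first two cases the regular fiber is an $(a,b)$-curve on the boundary of a solid torus, with $ab\neq0$. Neighboring fibers then have non-zero linking number.

\begin{lemma}\label{lem:composing}
The exterior $X$ of a periodic orbit $K$ of a right-handed flow has no composing space in its JSJ decomposition.
\end{lemma}

\begin{proof}
Suppose that $C$ is a composing space, with fiber $c$. Some torus of $\partial C$ bounds a non-trivial knot exterior $E\subset X$ on the side away from $C$, and $c$ is a meridian of the solid torus $S^3\smallsetminus E$. Thus $c$ has zero linking number with every loop in the interior of $E$.

Some JSJ piece of $E$ is itself a knot exterior, and it is either hyperbolic or a torus knot exterior. Let $e$ be a regular orbit in the first case, and a singular fiber in the second. By Theorem~\ref{thm:persist} we may assume, after an isotopy, that $e$ is an orbit of the right-handed flow.

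Blow up $e$ as well as $K$. The piece $C$ is still a JSJ piece of the resulting fibered manifold. The corresponding power of the canonical monodromy is the identity on a component of the fiber surface in $C$, and this component has negative Euler characteristic. By Nielsen theory, the blown-up flow has a closed orbit $b$ which is homotopic to a positive power of $c$ in the complement of $K\cup e$. In particular, $\lk(b,e)=0$.

However, every closed orbit of the blown-up flow links $e$ positively. For interior orbits this is \eqref{eqn:link}. An orbit on the torus around $K$ runs a positive number of times along $K$, and $\lk(K,e)>0$. An orbit on the torus around $e$ links $e$ positively because the rotation number of $e$ is positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $S$ is an essential tangle sphere for $K$, and put $P=S\cap X$. Isotope $P$ to meet the JSJ tori minimally. Then each component of the intersection of $P$ with a piece is essential in that piece.

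Suppose first that all these components are fibers or semi-fibers of their pieces. Such a surface meets every boundary torus of its piece, so $P$ meets every piece. Cutting along $P$ then leaves $I$-bundles glued along vertical annuli, and their union is an $I$-bundle. This contradicts Lemma~\ref{lem:sphere}.

So some component $Q$, in some piece $Y$, is neither a fiber nor a semi-fiber of $Y$. If $Y$ is hyperbolic, Theorem~\ref{thm:surfaces} gives a curve in $Q\subset S$ isotopic to a prong curve, with matching framings. That framing is zero, contrary to Lemma~\ref{lem:positive}.

If $Y$ is Seifert fibered, then $Q$ is not horizontal, so it is a vertical annulus. Two regular fibers in $Q$ are disjoint curves on $S$, and so they have linking number zero. Hence $Y$ is a composing space, contrary to Lemma~\ref{lem:composing}.
\end{proof}

\section{Positive braids with a half twist}\label{sec:braids}

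Let $K$ be the closure of the $N$-strand braid $\Delta\beta$, with $\beta$ positive. Let $A$ be the braid axis. Positive generators are counterclockwise half twists. We prove Theorem~\ref{thm:main}(2) by induction on $N$, treating the Nielsen--Thurston types in turn. For $N\leq2$ the braid is periodic.

\subsection{Pseudo-Anosov braids}
The exterior $X$ of $K\cup A$ is fibered by punctured disks.

\begin{lemma}\label{lem:ode}
The monodromy of $X$ has a representative satisfying \eqref{eqn:link} with $\epsilon=1/2$.
\end{lemma}

\begin{proof}
Place the $N$ marked points on the $x$-axis, symmetrically about the origin. Draw a positive word for $\beta$ as the graphs of smooth functions $u_1,\dots,u_N$ on $[0,1]$. We take these functions to be constant near the ends, with one transverse crossing for each letter. The curves $s\mapsto(u_j(s),-u_j'(s),s)$ are then pairwise disjoint. So there is a smooth function $F(x,y,s)$, equal to $x$ outside a compact set, such that each $(u_j,-u_j')$ solves
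\[
\dot x=-y,\qquad \dot y=F(x,y,s).
\]
A large round disk is invariant under the resulting isotopy.

Let $(\xi,\zeta)$ be the difference of two distinct solutions. Whenever $\xi=0$, we have
\[
\xi\dot\zeta-\zeta\dot\xi=\zeta^2>0.
\]
So in the projection to the $(x,s)$-plane, every crossing between two solutions is transverse and positive. In particular, the marked points trace out the braid $\beta$.

Combine this isotopy with the rigid counterclockwise rotation through the angle $\pi$, which realizes $\Delta$. Let $g$ be the resulting diffeomorphism. During the rotation, any two points cross exactly once, and they do so positively. Two distinct closed orbits of periods $p$ and $p'$ therefore have at least $pp'$ crossings with each other, all positive. Their linking number is at least $pp'/2$.
\end{proof}

\begin{lemma}\label{lem:pa}
If $\Delta\beta$ is pseudo-Anosov, then $K$ has no essential tangle sphere.
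\end{lemma}

\begin{proof}
Suppose that $S$ is one. Isotope it, keeping it transverse to $K$, to meet $A$ minimally. We claim that $P=S\cap X$ is essential in $X$.

Suppose that $D$ is a compressing disk for $P$. Since $S$ is essential for $K$, the curve $\partial D$ bounds a disk $D'\subset S$ which misses $K$. This disk must meet $A$. The exterior of $K$ is irreducible, so replacing $D'$ by $D$ is an isotopy of $S$. It reduces $|S\cap A|$, which is impossible. Also, $P$ is not boundary parallel, since $S$ is essential for $K$. This proves the claim.

By Lemma~\ref{lem:sphere} and Theorem~\ref{thm:surfaces}, the flow on $X$ has a prong curve of framing zero. This contradicts Lemmas~\ref{lem:positive} and~\ref{lem:ode}.
\end{proof}

\subsection{Periodic and reducible braids}
If $\Delta\beta$ is periodic, then $K$ is a torus knot or the unknot, and the result follows from \cite{GR}. The remaining case is covered by the next lemma, which uses two known results.

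First, a reducible braid has a conjugate in its super summit set which preserves a family of round reducing curves \cite{BGN}. Braids in the super summit set have maximal Garside infimum. So such a conjugate of $\Delta\beta$ is again $\Delta$ times a positive braid.

Second, let $K$ be a satellite whose pattern is a closed braid with at least two strands. If $K$ has an essential tangle sphere, then so does its companion. This is due to Hayashi, Matsuda and Ozawa \cite[Theorem 1.4]{HMO}; see also \cite[Section 7]{BMo}.

\begin{lemma}\label{lem:reducible}
Suppose that $\Delta\beta$ is reducible, and that Theorem~\ref{thm:main}(2) holds for braids with fewer than $N$ strands. Then $K$ has no essential tangle sphere.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $\Delta\beta$ preserves a family of round curves. Since $K$ is a knot, the outermost curves are permuted cyclically. There are $k$ of them, each enclosing $q$ marked points, where $kq=N$ and $1<k,q<N$.

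Deleting all but one strand in each tube gives a $k$-braid. Let $J$ be its closure, so that $K$ is a closed $q$-braid in a neighborhood of $J$. Deleting strands takes half twists to half twists and positive braids to positive braids. The $k$-braid is therefore a half twist times a positive braid. If $J$ is knotted, then $J$ has no essential tangle sphere by hypothesis, and neither does $K$.

Suppose that $J$ is unknotted. A positive $k$-braid with unknotted closure has $k-1$ crossings, while the half twist alone has $k(k-1)/2$. So $k=2$, and the $k$-braid is $\sigma_1$. The braids inside the two tubes are positive, as they too are obtained by deleting strands. They are measured in the blackboard framing of $J$, which is $+1$. Hence $K$ is the closure of a $q$-braid which is a full twist times a positive braid, and the hypothesis applies to it.
\end{proof}

Lemmas~\ref{lem:pa} and~\ref{lem:reducible} finish the induction, and with it the proof of Theorem~\ref{thm:main}.

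\begin{thebibliography}{HMO}
\footnotesize
\bibitem[AF]{AF} D. Asimov and J. Franks, \emph{Unremovable closed orbits}, Geometric dynamics, Lecture Notes in Math. 1007 (1983).
\bibitem[BM]{BM} K. Baker and A. Moore, \emph{Montesinos knots, Hopf plumbings, and L-space surgeries}, J. Math. Soc. Japan 70 (2018).
\bibitem[BMo]{BMo} K. Baker and K. Motegi, \emph{Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture}, Proc. Lond. Math. Soc. 119 (2019).
\bibitem[BGN]{BGN} D. Benardete, M. Gutierrez and Z. Nitecki, \emph{Braids and the Nielsen--Thurston classification}, J. Knot Theory Ramifications 4 (1995).
\bibitem[BW]{BW} J. Birman and R. Williams, \emph{Knotted periodic orbits in dynamical systems I}, Topology 22 (1983).
\bibitem[Bon]{Bon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).
\bibitem[Boy]{Boy} P. Boyland, \emph{Isotopy stability of dynamics on surfaces}, Contemp. Math. 246 (1999).
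\bibitem[Can]{Can} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).
\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.
\bibitem[CLR]{CLR} D. Cooper, D. Long and A. Reid, \emph{Bundles and finite foliations}, Invent. Math. 118 (1994).
\bibitem[Cro]{Cro} P. Cromwell, \emph{Positive braids are visually prime}, Proc. London Math. Soc. 67 (1993).
\bibitem[Fen]{Fen} S. Fenley, \emph{Surfaces transverse to pseudo-Anosov flows and virtual fibers in 3-manifolds}, Topology 38 (1999).
\bibitem[FH]{FH} A. Florio and U. Hryniewicz, \emph{Quantitative conditions for right-handedness of flows}, arXiv:2106.12512.
\bibitem[Fri]{Fried} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982).
\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).
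\bibitem[GS]{GS} P. Ghiggini and G. Spano, \emph{Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms}, arXiv:2201.12411.
\bibitem[GVV]{GVV} R. Ghrist, J. B. van den Berg and R. Vandervorst, \emph{Morse theory on spaces of braids and Lagrangian dynamics}, Invent. Math. 152 (2003).
\bibitem[Ghy]{Ghys} \'E. Ghys, \emph{Right-handed vector fields \& the Lorenz attractor}, Jpn. J. Math. 4 (2009).
\bibitem[GR]{GR} C. Gordon and A. Reid, \emph{Tangle decompositions of tunnel number one knots and links}, J. Knot Theory Ramifications 4 (1995).
\bibitem[Hal]{Hall} T. Hall, \emph{Unremovable periodic orbits of homeomorphisms}, Math. Proc. Cambridge Philos. Soc. 110 (1991).
\bibitem[Hat]{Hat} A. Hatcher, \emph{Measured lamination spaces for surfaces, from the topological viewpoint}, Topology Appl. 30 (1988).
\bibitem[HMO]{HMO} C. Hayashi, H. Matsuda and M. Ozawa, \emph{Tangle decompositions of satellite knots}, Rev. Mat. Complut. 12 (1999).
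\bibitem[Hed]{Hed} M. Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010).
\bibitem[HT]{HT} K. Himeno and M. Teragaito, \emph{Asymmetric L-space knots with arbitrary braid index}, arXiv:2609.28917.
\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem[Hru]{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).
\bibitem[JS]{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979).
\bibitem[JG]{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. 160 (1993).
\bibitem[Krc]{Krc} D. Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. 194 (2015).
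\bibitem[KM]{KM} S. Krishna and H. Morton, \emph{Twist positivity, L-space knots, and concordance}, arXiv:2211.17109.
\bibitem[Lev]{Lev} G. Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983).
\bibitem[LM]{LM} T. Lidman and A. Moore, \emph{Pretzel knots with L-space surgeries}, arXiv:1306.6707.
\bibitem[LMZ]{LMZ} T. Lidman, A. Moore and C. Zibrowius, \emph{L-space knots have no essential Conway spheres}, Geom. Topol. 26 (2022).
\bibitem[Ni]{Ni} Y. Ni, \emph{A note on knot Floer homology and fixed points of monodromy}, arXiv:2106.03884.
\bibitem[Tho]{Tho} A. Thompson, \emph{Thin position and bridge number for knots in the 3-sphere}, Topology 36 (1997).
\bibitem[Wil]{Wil} R. Williams, \emph{Lorenz knots are prime}, Ergodic Theory Dynam. Systems 4 (1984).
\end{thebibliography}

\end{document}
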